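\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={red}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}

\title[Complex ABP estimate by counting polynomials]{The complex Alexandrov-Bakelman-Pucci estimate by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of J.~Liu's complex Alexandrov-Bakelman-Pucci estimate, which contains Ko{\l}odziej's uniform estimate for $C^2$ solutions of the complex Monge-Amp\`ere equation in the ball. No auxiliary equation is solved and no pluripotential theory is used. The proof compares the dimension of a space of polynomials with the integral of its weighted Bergman function, and the two pointwise bounds it needs come from averaging over circles.
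\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a bounded domain $\Omega\subset\RR^\ell$ and $u\in C^2(\Omega)\cap C^0(\overline\Omega)$, the Alexandrov-Bakelman-Pucci (ABP) estimate reads
\[
\sup_\Omega u\leq \sup_{\partial\Omega}u+C_\ell\,\mathrm{diam}(\Omega)\left(\int_{\Gamma}|\det\nabla^2u|\right)^{\frac1\ell},
\]
where $\Gamma$ is the upper contact set of $u$. Its proof is a comparison of volumes: the gradient image of $\Gamma$ contains a ball. In $\CC^n$ it bounds $u$ by the $L^2$-norm of the determinant of the complex Hessian. Liu \cite{Liu} showed that an Orlicz norm slightly stronger than $L^1$ is enough. The purpose of this paper is to prove his theorem by a comparison of dimensions.

Let $B_r\subset\CC^n$ be the ball of radius $r$ about the origin. We write $dV$ for Lebesgue measure and $|E|$ for the measure of a set $E$, so that $|B_1|=\pi^n/n!$. For a real function $u\in C^2(B_1)\cap C^0(\overline{B_1})$ put
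\[
\Gamma^-:=\Big\{x\in B_1 \;\Big|\; -\ddc u(x)>0,\ u(x)>\sup_{\partial B_1}u\Big\},
\]
and let $f:=\det(-u_{i\bar j})$ on $\Gamma^-$, $f:=0$ elsewhere, and $\cM:=\int_{\Gamma^-}f\,dV$.

\begin{theorem}[Liu]\label{main}
Let $u\in C^2(B_1)\cap C^0(\overline{B_1})$, and suppose that $\Phi:\RR\to(0,\infty)$ is increasing and satisfies $\int_0^\infty\Phi^{-\frac1n}(t)\,dt\leq\Lambda<\infty$. Then
\begin{equation}\label{ABP}
\sup_{B_1}u\leq\sup_{\partial B_1}u+c_1+c_2\left(\int_{\Gamma^-}f\,\Phi(\log f)\,dV\right)^{\frac1n},
\end{equation}
where, for any fixed $0<\delta<\frac1n$, one can take
\[
c_1=c(n,\delta)\min\{1,\cM^\delta\},\qquad c_2=32\,\Lambda\,|B_1|^{-\frac1n}.
\]
\end{theorem}

Taking $\delta=\frac1{2n}$ makes $c(n,\delta)$ a dimensional constant. In the statement of \cite[Theorem 1.1]{Liu} the term $\cM^\delta$ is printed without a constant in front. The proof given there does produce such a constant, and Remark \ref{constants} shows that it cannot be omitted if $c_2$ is to depend only on $n$ and $\Lambda$. The same remark proves the form without the constant, with $c_2$ depending on $\Phi$.

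The use of the ABP estimate for the complex Monge-Amp\`ere equation originates with Cheng and Yau; see B{\l}ocki \cite{Blocki}. For plurisubharmonic $-u$, the uniform bound under an Orlicz condition is due to Ko{\l}odziej \cite{Kol}, whose proof uses capacities. PDE proofs of uniform estimates were found by Wang, Wang and Zhou \cite{WWZ} and by Guo, Phong and Tong \cite{GPT}. Liu's proof follows \cite{GPT}. It solves a Dirichlet problem for the Monge-Amp\`ere equation and then a family of further ones, quotes Ko{\l}odziej's exponential integrability lemma for their solutions, and ends with De Giorgi iteration. Several simplifications in this circle of ideas have appeared since. Guedj and Lu \cite{GL} reduce the Orlicz case to Yau's estimate by means of auxiliary equations and Skoda's integrability theorem. Di Nezza and Lu \cite{DL} and Dang, Zhang and Zhou \cite{DZZ} obtain local estimates from plurisubharmonic envelopes. Most recently, Guo, Song and Sturm \cite{GSS} gave a short heat kernel proof of the $L^p$ case on compact K\"ahler manifolds, which takes as input Yau's existence theorem and Tian's $\alpha$-invariant. Each of these arguments relies on an existence theorem for a Monge-Amp\`ere equation or flow, or on Bedford-Taylor theory.

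The proof below needs neither, and it works with the given $C^2$ function without any approximation. Consider the polynomials of degree at most $ak$, with the weight $e^{ku}$ and $k$ large. If $a$ is small, they all concentrate where $u$ is large, since a polynomial of low degree cannot be too small on a set of given volume. By the mean value inequality, that region has room for at most about $\pi^{-n}k^n\int f$ orthonormal holomorphic functions. As there are about $(ak)^n/n!$ independent polynomials, we get a lower bound for $\int f$. Summing over dyadic levels gives the theorem.

The closest earlier argument is Berman's study of weighted polynomials \cite[Section 3]{Ber09}. Our Lemma \ref{local} is the local holomorphic Morse inequality of \cite{Ber04} and \cite[Lemma 3.1]{Ber09}, a pointwise form of Demailly's inequality \cite{Dem}, and we reproduce its proof. The scheme of integrating it against a dimension count is also Berman's. He uses it to identify equilibrium measures, and localizes the Bergman function by the domination principle of pluripotential theory. We localize instead by Lemma \ref{remez}, a crude inequality of Remez type (see \cite{BG} for the sharp real version), and choose the degree according to the volume of a level set. The resulting Proposition \ref{key} takes the place of the volume-capacity comparison in \cite{Kol}, and the final summation is a variant of the level set arguments of \cite{Kol,WWZ}. We have not found this route to the uniform estimate in the literature. No cited result is used in our proofs.

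The argument also yields the $C^2$ case of the exponential integrability lemma quoted in \cite{Liu}, and the Trudinger-type estimate \cite[Corollary 1.2]{Liu}.

\begin{corollary}\label{integral}
Let $u\in C^2(B_1)\cap C^0(\overline{B_1})$ with $u\leq0$ on $\partial B_1$ and $0<\cM<\infty$.
\begin{enumerate}
\item For all $t>0$ we have $|\{u>t\}|\leq 2|B_2|\exp\big\{-\frac t4(|B_1|/\cM)^{\frac1n}\big\}$.
\item If $0<p<n$ and $\cN_p:=\int_{\Gamma^-}f(1+\log^2f)^{\frac p2}dV<\infty$, then
\[
\int_{B_1}\exp\left\{\frac14\left(\frac{(u-C_1)_+}{C_2\,\cN_p^{1/n}}\right)^{\frac n{n-p}}\right\}dV\leq C_3,
\]
with positive constants $C_1,C_2,C_3$ depending only on $n$ and $p$.
\end{enumerate}
\end{corollary}

Section 2 contains the whole proof of Theorem \ref{main}, followed by remarks on its statement. Corollary \ref{integral} is deduced in Section 3.

\section{Complex ABP-estimate via polynomials}

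Subtracting a constant, we assume from now on that $\sup_{\partial B_1}u=0$. Polynomials are holomorphic, and $A:=2|B_2|=2\cdot4^n|B_1|$. In both lemmas we use that the integral of a function $G(z)\geq0$ over $B_r$ equals the integral of its circle average $\frac1{2\pi}\int_0^{2\pi}G(e^{\sqrt{-1}\theta}z)\,d\theta$.

\begin{lemma}\label{remez}
Let $K\subset B_1$ have positive measure and let $P$ be a polynomial of degree at most $d$, where $d\geq1$. Then for all $x\in B_1$,
\[
|P(x)|^2\leq\left(\frac A{|K|}\right)^{4d}\frac1{|K|}\int_K|P|^2dV.
\]
\end{lemma}

\begin{proof}
We may assume $P(x)=1$. For fixed $z\in\CC^n$, factor $P(x+\zeta z)=\prod_{j=1}^d(1-b_j\zeta)$, where some $b_j$ may vanish. The arithmetic-geometric mean inequality gives
\[
|P(x+\zeta z)|^{-\frac1{2d}}\leq\frac1d\sum_{j=1}^d|1-b_j\zeta|^{-\frac12}.
\]
For $\rho\geq0$ we have $|1-\rho e^{\sqrt{-1}\theta}|\geq|\sin\theta|$, and the mean of $|\sin\theta|^{-1/2}$ is at most $2$ because $\sin\theta\geq2\theta/\pi$ on $[0,\frac\pi2]$. So the right-hand side has mean at most $2$ on $|\zeta|=1$. Integrating over $z\in B_2$ and using $K\subset x+B_2$, we obtain $\int_K|P|^{-\frac1{2d}}dV\leq A$. Jensen's inequality for the convex function $y^{-4d}$ now gives
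\[
\frac1{|K|}\int_K|P|^2dV\geq\left(\frac1{|K|}\int_K|P|^{-\frac1{2d}}dV\right)^{-4d}\geq\left(\frac A{|K|}\right)^{-4d}.\qedhere
\]
\end{proof}

For $x\in B_1$ and $R>0$ set
\[
H_x(z):=\sum_{i,j}u_{i\bar j}(x)z_i\bar z_j,\qquad f_R(x):=\pi^n\left(\int_{B_R}e^{H_x}dV\right)^{-1}.
\]
The function $f_R$ is continuous and decreases with $R$. Diagonalizing $H_x$, we see that $\int_{\CC^n}e^{H_x}dV$ equals $\pi^n/\det(-u_{i\bar j}(x))$ if $H_x$ is negative definite, and is infinite otherwise. Hence
\begin{equation}\label{gauss}
f_R\downarrow f\quad\text{on }\{u>0\}\text{ as }R\to\infty.
\end{equation}

\begin{lemma}\label{local}
Fix a compact set $E\subset B_1$ and $R>0$. There are numbers $\epsilon_k\to0$ such that for all large $k$, all $x\in E$ and all polynomials $P$,
\[
|P(x)|^2e^{ku(x)}\leq e^{\epsilon_k}\frac{k^n}{\pi^n}f_R(x)\int_{B_1}|P|^2e^{ku}dV.
\]
\end{lemma}

\begin{proof}
Let $q_x(z):=\sum u_i(x)z_i+\frac12\sum u_{ij}(x)z_iz_j$. By Taylor's formula,
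\[
u(x+z)=u(x)+2\,\mathrm{Re}\,q_x(z)+H_x(z)+o(|z|^2)
\]
uniformly for $x\in E$. For large $k$ and $|z|<R/\sqrt k$, the point $x+z$ lies in $B_1$ and the error is at most $\epsilon_k/k$ in absolute value, with $\epsilon_k\to0$. Put $g(z):=P(x+z)e^{kq_x(z)}$. This function is holomorphic, so the circle averages of $|g|^2$ are at least $|g(0)|^2=|P(x)|^2$. Since $H_x$ is constant on these circles,
\begin{align*}
\int_{B_1}|P|^2e^{ku}dV&\geq e^{ku(x)-\epsilon_k}\int_{B_{R/\sqrt k}}|g|^2e^{kH_x}dV\\
&\geq e^{ku(x)-\epsilon_k}|P(x)|^2\,k^{-n}\int_{B_R}e^{H_x}dV.\qedhere
\end{align*}
\end{proof}

We now count dimensions.

\begin{proposition}\label{key}
Let $0<s<t$ and suppose that $K:=\{u>t\}$ is not empty. Then
\[
t-s\leq4\log\frac A{|K|}\cdot\left(\frac1{|B_1|}\int_{\{u\geq s\}}f\,dV\right)^{\frac1n}.
\]
\end{proposition}

\begin{proof}
The set $E:=\{u\geq s\}$ is compact in $B_1$. Fix any $a>0$ with
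\begin{equation}\label{degree}
4a\log\frac A{|K|}<t-s.
\end{equation}
It suffices to show that $a^n|B_1|\leq\int_Ef\,dV$.

For $k\geq1$ let $d:=\lceil ak\rceil$. Give the polynomials of degree at most $d$ the norm $\|P\|^2:=\int_{B_1}|P|^2e^{ku}dV$, choose an orthonormal basis $(P_j)$, and put $\beta_k:=\sum_j|P_j|^2e^{ku}$. Then
\begin{equation}\label{dimension}
\int_{B_1}\beta_k\,dV=\binom{n+d}n\geq\frac{a^nk^n}{n!}.
\end{equation}
By the Cauchy-Schwarz inequality, $\beta_k(x)$ is the maximum of $|P(x)|^2e^{ku(x)}$ over $\|P\|=1$.

If $\|P\|=1$ then $\int_K|P|^2dV\leq e^{-kt}$. On $B_1\setminus E$ we have $u<s$, so Lemma \ref{remez} gives
\[
\beta_k\leq\frac1{|K|}\left(\frac A{|K|}\right)^{4(ak+1)}e^{-k(t-s)}\quad\text{on }B_1\setminus E.
\]
By \eqref{degree}, this bound tends to $0$ as $k\to\infty$. On $E$, Lemma \ref{local} gives $\beta_k\leq e^{\epsilon_k}k^n\pi^{-n}f_R$. Dividing \eqref{dimension} by $k^n$ and letting $k\to\infty$, we find
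\[
\frac{a^n}{n!}\leq\frac1{\pi^n}\int_Ef_R\,dV.
\]
Finally let $R\to\infty$, using \eqref{gauss} and the boundedness of $f_1$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cN:=\int_{\Gamma^-}f\,\Phi(\log f)\,dV$, which we may assume finite. For $j\geq0$ define
\[
t_j:=\inf\big\{t\geq0\;\big|\;|\{u>t\}|\leq Ae^{-2^j}\big\}.
\]
Then $|\{u>t_j\}|\leq Ae^{-2^j}$, and $t_0=0$ because $A>e|B_1|$. Since nonempty open sets have positive measure, $t_j$ increases to $\sup_{B_1}u$. If $t_j<s<t<t_{j+1}$, then $|\{u>t\}|>Ae^{-2^{j+1}}$. Applying Proposition \ref{key} and letting $s\to t_j$, $t\to t_{j+1}$, we get
\begin{equation}\label{step}
t_{j+1}-t_j\leq2^{j+3}|B_1|^{-\frac1n}\left(\int_{\{u>t_j\}}f\,dV\right)^{\frac1n},
\end{equation}
which also holds trivially when $t_j=t_{j+1}$. Splitting the integral according to whether $f\leq e^{2^{j-1}}$ or not gives
\begin{equation}\label{split}
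\int_{\{u>t_j\}}f\,dV\leq\min\big\{\cM,Ae^{-2^{j-1}}\big\}+\frac{\cN}{\Phi(2^{j-1})}.
\end{equation}
Summing \eqref{step} over $j$, we conclude that
\[
|B_1|^{\frac1n}\sup_{B_1}u\leq\sum_{j\geq0}2^{j+3}\min\big\{\cM,Ae^{-2^{j-1}}\big\}^{\frac1n}+\cN^{\frac1n}\sum_{j\geq0}2^{j+3}\Phi^{-\frac1n}(2^{j-1}).
\]
For $y>0$, the quantity $\min\{\cM,y\}^{\frac1n}$ is bounded both by $y^{\frac1n}$ and by $\cM^\delta y^{\frac1n-\delta}$. So the first sum is at most $c(n,\delta)\min\{1,\cM^\delta\}$. As $\Phi$ is increasing, the second sum is at most
\[
32\sum_{j\geq0}\int_{2^{j-2}}^{2^{j-1}}\Phi^{-\frac1n}(t)\,dt\leq32\Lambda.\qedhere
\]
\end{proof}

\begin{remark}
The proof applies unchanged to a function on any open set $\Omega\subset B_1$, with $\partial\Omega$ in place of $\partial B_1$ and the same constants. In particular, pseudoconvexity plays no role.
\end{remark}

\begin{remark}\label{constants}
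We compare Theorem \ref{main} with the choice $c_1=\min\{c(n),\cM^{\delta_n}\}$ printed in \cite{Liu}.
\begin{enumerate}
\item For $n\geq7$, \eqref{ABP} cannot hold with $c_1\leq\cM^\delta$ and $c_2=c_2(n,\Lambda)$, whatever $\delta>0$ is. Take $u=b(1-|z|^2)$ with $0<b<1$, and let $\Phi(t)=e^t$ for $t\geq0$ and $\Phi(t)=e^{Lt}$ for $t<0$, where $L>0$. Then $\Lambda=n$, $\cM=b^n|B_1|$ and $\cN=b^{nL}\cM$. Letting $L\to\infty$ and then $b\to1$ would give $1\leq|B_1|^\delta$. But $|B_1|=\pi^n/n!<1$ for $n\geq7$.

\item The printed choice is valid once $c_2$ may depend on $\Phi$. For $\lambda\geq1$, apply Theorem \ref{main} to $\lambda u$ and $\Phi(\,\cdot-n\log\lambda)$, and divide by $\lambda$. This gives \eqref{ABP} with
\[
c_1=\frac{c(n,\delta)}{\lambda^{1-n\delta}}\min\{1,\cM^\delta\},\qquad c_2=32\,|B_1|^{-\frac1n}\int_{-n\log\lambda}^\infty\Phi^{-\frac1n}(t)\,dt.
\]
For a suitable $\lambda=\lambda(n,\delta)$ we get $c_1\leq\min\{1,\cM^\delta\}$.
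\end{enumerate}
\end{remark}

\section{Application to integral estimates}

\begin{proof}[Proof of Corollary \ref{integral}]
Replacing $u$ by $u-\sup_{\partial B_1}u\geq u$ does not change $f$, so we keep the normalization of Section 2. Part (1) is Proposition \ref{key} with $s\to0$.

For part (2), note that the levels $t_j$ and the inequality \eqref{step} do not involve $\Phi$. The splitting used for \eqref{split} now gives
\[
\int_{\{u>t_j\}}f\,dV\leq Ae^{-2^{j-1}}+2^{-(j-1)p}\cN_p.
\]
Summing the first $j$ inequalities \eqref{step}, we obtain $t_j\leq C_1+C_2\,\cN_p^{1/n}2^{j(n-p)/n}$, with $C_1,C_2$ depending only on $n$ and $p$. Let
\[
w:=\left(\frac{(u-C_1)_+}{C_2\,\cN_p^{1/n}}\right)^{\frac n{n-p}}.
\]
Then $\{w>2^j\}\subset\{u>t_j\}$, so $|\{w>2^j\}|\leq Ae^{-2^j}$. Decomposing $B_1$ into $\{w\leq1\}$ and the sets $\{2^j<w\leq2^{j+1}\}$, we conclude that
\[
\int_{B_1}e^{w/4}dV\leq e^{1/4}|B_1|+A\sum_{j\geq0}e^{-2^{j-1}}=:C_3.\qedhere
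\]
\end{proof}

\end{document}
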